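\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{Power Iteration One Column at a Time:\\ the Optimal Running Time for the Bipartite Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long it takes to recover one side of a bipartite stochastic block model exactly. With $n_1$ vertices on that side, edge density $p$ and bias $\lam=|\delta-1|$, our algorithm runs in expected time $O(T^*)$, where
\[
T^*=\frac{n_1\log n_1}{\lam^2}+\frac{\log n_1}{\lam^4p}.
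\]
It works for any size of the other side, for any bias, and down to the sharp information-theoretic threshold. Its running time is linear in the number of edges near the threshold and sublinear far above it.

We also prove that, for $\lam$ bounded away from $1$, no algorithm succeeds with $o(T^*)$ adaptive degree, neighbor and pair queries.
\end{abstract}

\section{Introduction}

In the bipartite stochastic block model, two vertex sets of sizes $n_1$ and $n_2$ are each secretly cut in half. Edges between corresponding halves appear with probability $\delta p$, and the remaining edges between the two sets with probability $(2-\delta)p$. Feldman, Perkins and Vempala \cite{FPV} introduced the model to treat planted partitions and planted constraint satisfaction problems together. The latter lead to graphs with $n_2\gg n_1$, in which one can only hope to find the partition of the small side.

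Write $\lam=|\delta-1|$. The main theorem of \cite{FPV} says that, for $n_1\le n_2$, this partition can be found exactly
\begin{equation}\label{eq:fpv}
\text{when}\quad p\ge \frac{C\log n_1}{\lam^2\sqrt{n_1n_2}},\qquad\text{in time}\quad O\Big(\frac{\sqrt{n_1n_2}\,\log n_1}{\lam^2}\Big).
\end{equation}
Later work lowered the density, using algorithms that go through the whole graph repeatedly. Our subject is the second half of \eqref{eq:fpv}: at a density where recovery is possible, how fast can it be done?

\subsection{Our results and techniques}

The answer is the quantity $T^*$ above, which does not depend on $n_2$.

\begin{itemize}
\item We give an algorithm with expected running time $O(T^*)$. It succeeds whenever an explicit information measure exceeds its critical value by a factor $1+\eps$. The constant in the running time does not depend on $\eps$. The bias may tend to $0$ at any rate, and we do not need $n_1\le n_2$.
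\item The running time is always at most a constant times the number of edges, and can be polynomially smaller. For example, let $\delta$ be fixed, $n_2=n_1^3$ and $p=1/n_1$. The graph has about $n_1^3$ edges, the time in \eqref{eq:fpv} is $n_1^2\log n_1$, and ours is $n_1\log n_1$. This uses adjacency arrays. Given only a list of edges, we still improve \eqref{eq:fpv} by a factor of order $\min\{\sqrt{\log n_1},\sqrt{n_2/n_1}\}$.
\item When $\lam$ is bounded away from $1$, the running time is optimal up to a constant factor at every density. The lower bound counts only accesses to the graph, so it is unconditional.
\end{itemize}

The algorithm subsamples columns of the adjacency matrix, where \cite{FPV} subsamples edges, and it takes one small step of power iteration per column. A single such pass reaches an almost correct partition whenever exact recovery is possible. A randomized vote then separates the errors of this partition from the data that produced it, so that one likelihood step on the same data corrects all of them. For the lower bound we pair up vertices with opposite labels, which turns graph queries into queries to independent signs with known row sums.

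The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:related} discusses earlier work, and Section \ref{sec:model} states the theorems.
\item Section \ref{sec:alg} gives the algorithm and its running time, and Section \ref{sec:spectral} compares it with spectral methods.
\item Section \ref{sec:analysis} proves correctness, and Section \ref{sec:lower} proves the lower bounds.
\end{itemize}

\subsection{Related work}\label{sec:related}

\subsubsection*{Planted partitioning}

The exact recovery threshold of the ordinary block model was found in \cite{ABH,MNS}. It can be reached in nearly linear time \cite{AS,WLZS}. From this line of work we take the plan of correcting a rough partition by local likelihood tests.

In the bipartite model, Florescu and Perkins \cite{FP} found the threshold for nontrivial recovery when $n_2\gg n_1$, and showed the benefit of deleting the diagonal of the Gram matrix. Zhou and Amini \cite{ZA} obtained optimal error exponents when the two sides are not too different in size. Ndaoud, Sigalla and Tsybakov \cite{NST} proved that exact recovery is possible for
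\[
p\ge C\lam^{-2}\max\Big\{\sqrt{\frac{\log n_1}{n_1n_2}},\ \frac{\log n_1}{n_2}\Big\}.
\]
Braun and Tyagi \cite{BT} extended this to more communities and gave a minimax lower bound. Purely spectral algorithms are analyzed in \cite{CLCPC,Braun,Qing}.

\subsubsection*{Limited access to the input}

Our query model is that of Kaufman, Krivelevich and Ron \cite{KKR}. For the ordinary block model, Yun and Proutiere \cite{YP} study adaptive sampling of vertex pairs, and prove lower bounds by a change of measure, as we do. Basu et al.\ \cite{BMOT} study exact recovery with a noisy oracle. Yun, Lelarge and Proutiere \cite{YLP} obtain almost exact recovery from part of a stream of columns.

\subsubsection*{Comparison with previous work}

The closest results are those of \cite{FPV} and \cite{NST}. The first has linear running time, but at a density that can be too large by a factor of order $\sqrt{\log n_1}$. The second has the right order of density, with an unspecified constant. It reads the entire graph, computes an eigenvector and then performs about $\log n_1$ rounds of refinement. Neither paper bounds the cost of adaptive algorithms from below.

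Our first phase is a form of Oja's rule \cite{Oja}, with the diagonal removed as in \cite{FP,NST}. Its analysis, by second moments and a Gaussian starting vector, follows the approach of Jain et al.\ \cite{JJKNS}. We need the leading constant in the number of steps, for sparse non-Gaussian data. For the Gaussian spiked model, Dey \cite{Dey} located the phase transition of Oja's rule.

\section{Model and results}\label{sec:model}

\subsubsection*{Bipartite stochastic block model}

\begin{defn}
Let $u\in\{\pm1\}^{n_1}$ and $v\in\{\pm1\}^{n_2}$ each sum to zero. Row $i$ and column $j$ are joined with probability $\delta p$ if $u_i=v_j$, and with probability $(2-\delta)p$ otherwise, independently over all $i,j$. To \emph{recover} the partition is to output $u$ or $-u$.
\end{defn}

After negating $v$ if necessary, the edge probability is $p(1+\lam u_iv_j)$. We write $a^j\in\{0,1\}^{n_1}$ for column $j$ of the adjacency matrix, and put
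\[
n=n_1,\qquad N=n_2,\qquad d=np,\qquad s=\lam^2d,\qquad \kappa=\min\{1,s\}.
\]
Thus $T^*=\Theta(n\log n/(\lam^2\kappa))$. As in \cite{FPV}, we let $n\to\infty$ and $p\to0$. Both $N$ and $\lam\in(0,1]$ may depend on $n$ arbitrarily. Logarithms are natural, and whp means with probability $1-o(1)$.

\begin{defn}
A \emph{generic column} is a column $a$ whose label $v_*$ is a uniformly random sign. With $u$ fixed, let $H=\E[v_*\mid a]$. The \emph{information per row} is
\[
I=Np\,\E\big[1-\sqrt{1-\lam^2H^2}\,\big].
\]
\end{defn}

Lemma \ref{lem:info} will show that
\begin{equation}\label{eq:I}
\frac{Np\lam^2\kappa}{4}\ \le\ \frac{\lam^4p^2nN}{2(1+\lam^2pn)}\ \le\ I\ \le\ \frac{Np\lam^2\kappa}{1-p}.
\end{equation}

\subsubsection*{The cost of recovery}

The graph is stored as one array of neighbors for each vertex. A \emph{query} asks for the degree of a vertex, for one entry of one array, or whether a given pair is an edge. Our algorithm uses only the first two kinds, and allows any order of the arrays. Queries, real arithmetic, elementary functions and random draws have unit cost.

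\begin{thm}\label{thm:upper}
Fix $\eps\in(0,1)$ and suppose $I\ge(1+\eps)\log n_1$. For all balanced $u$ and $v$, Columnwise Power Iteration, given $p$, $\delta$ and $\eps$, recovers the partition whp. Its expected running time is at most
\[
CT^*=C\Big(\frac{n_1\log n_1}{(\delta-1)^2}+\frac{\log n_1}{(\delta-1)^4\,p}\Big),
\]
where $C$ is an absolute constant.
\end{thm}

By \eqref{eq:I}, $T^*=\Theta(nNp\cdot\log n/I)$. So the time is linear in the number of edges when $I=\Theta(\log n)$, and sublinear when $I\gg\log n$. Proposition \ref{prop:adapt} removes the need to know $\delta$, provided $\lam\ge e^{-n}$, at the price of a constant that depends on $\eps$.

\begin{thm}\label{thm:lower}
Suppose $\lam\le\lam_0$ for a constant $\lam_0<1$. Let $u$ and $v$ be uniformly random balanced vectors, and let the arrays be in uniformly random order.
\begin{enumerate}
\item[(i)] If $I\le(1-\eps)\log n_1$ for a fixed $\eps>0$, then every algorithm recovers the partition with probability $o(1)$.
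\item[(ii)] At any density, every algorithm that makes $o(T^*)$ queries recovers the partition with probability $o(1)$.
\end{enumerate}
\end{thm}

Part (ii) is the main lower bound. By Markov's inequality it also applies to the expected number of queries. We include part (i) to show that Theorem \ref{thm:upper} covers all feasible densities, apart from the critical window $I\sim\log n$.

\begin{cor}
Let $p\ge p_0:=3\lam^{-2}\big(\sqrt{\log n_1/(n_1n_2)}+\log n_1/n_2\big)$. Given only an unsorted array of the edges, one can recover the partition whp in expected time $O\big(\lam^{-2}(\sqrt{n_1n_2\log n_1}+n_1\log n_1)\big)$.
\end{cor}

\begin{proof}
Keep each edge with probability $p_0/p$, skipping through the input by geometric jumps, and build adjacency arrays by hashing. This takes expected time $O(nNp_0)$. The result is a block model of density $p_0$, for which \eqref{eq:I} gives $I\ge\frac32\log n$. Apply Theorem \ref{thm:upper}.
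\end{proof}

Part (ii) of Theorem \ref{thm:lower} is false for $\lam=1$. In that case, rows that share a column have the same label. Let $N$ be very large in terms of $n$ and $p$. By random two-step walks, each row finds two uniformly random rows of its own class in expected time $O(1+1/d)$. These choices connect each class whp \cite{FF}, so time $O(T^*/\log n)$ suffices. Theorem \ref{thm:upper} holds for all $\lam$, but we do not determine the optimal time when $\lam=1$ or $\lam\to1$.

\section{The algorithm}\label{sec:alg}

Let $\alpha\le1/200$ be a positive constant, small enough in terms of $\eps$. The algorithm uses $\delta$ only through a number $\tau$ satisfying
\begin{equation}\label{eq:tau}
(1-3\alpha)\lam\le\tau\le(1-\alpha)\lam .
\end{equation}
Define the step size, the sampling rate and two functions on the integers by
\[
\eta=\min\Big\{\tau^2,\frac1d\Big\},\qquad \gamma=\min\Big\{1,\frac{8\log n}{Np\tau^2\eta d}\Big\},
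\]
\[
h_\tau(k)=\tanh(k\artanh\tau),\qquad g_\tau(k)=\artanh(\tau h_\tau(k)).
\]
Under the hypothesis of Theorem \ref{thm:upper}, \eqref{eq:I} gives
\begin{equation}\label{eq:gamma}
\gamma I\ge(1+\eps)\log n\qquad\text{and}\qquad \gamma Np\lam^2\kappa\le9\log n .
\end{equation}
Let $\Pi$ be the projection orthogonal to the all-ones vector $\one$. In the algorithm, $\sgn(0)=1$.

\begin{center}
\fbox{\parbox{0.95\textwidth}{
{\bf Algorithm: Columnwise Power Iteration.}
\begin{enumerate}
\item Give each column an independent uniform \emph{stamp} in $[0,1]$. Cut $[0,\gamma]$ into consecutive intervals of lengths $(1-4\alpha)\gamma,\alpha\gamma,\alpha\gamma,\alpha\gamma,\alpha\gamma$. Let $J_0,\dots,J_4$ be the sets of columns with stamps in these intervals.
\item Let $x$ be a standard Gaussian vector in $\one^\perp$. For $j\in J_0\cup J_1$, in order of stamps, set
\[
x\leftarrow x+\theta\eta\,\Pi\big(a^j(a^j)^T-(1-2p)\diag(a^j)\big)x,
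\]
where $\theta=1$ on $J_0$ and $\theta=1/\sqrt{\log n}$ on $J_1$.
\item Split the rows at random into equal halves $R_1,R_2$. For $k=1,2$, let $x^{(k)}$ be zero outside $R_k$, and on $R_k$ let it be $x$ minus its mean over $R_k$. For $i\notin R_k$ set
\[
z_i=\sgn\sum_{j\in J_{k+1}}(a^j_i-p)\,(x^{(k)}\cdot a^j).
\]
\item Form $\bar z$ by changing to $0$ the first $|\one\cdot z|$ entries of $z$ that have the majority sign. Output $\hat u_i=\sgn L_i(\bar z)$, where
\[
L_i(y)=\sum_{j\in J_0}(a^j_i-p)\,g_\tau\Big(\sum_{k\ne i}y_ka^j_k\Big).
\]
\end{enumerate}
}}
\end{center}

The set $J_4$ is used only when $\delta$ is unknown. The analysis has three phases.
\begin{itemize}
\item \textbf{Phase 1.} On $J_0$, the component of $x$ along $u$ catches up with the rest of $x$. The smaller steps on $J_1$ then make it dominant.
\item \textbf{Phase 2.} The vector $z$ has $o(n)$ errors. Within four fixed classes of rows, their positions are uniformly random, even given the columns in $J_0$.
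\item \textbf{Phase 3.} Every score $L_i(u)$ has the right sign, with a margin of order $\log n$. Randomly placed errors move it by less than this margin.
\end{itemize}

\subsubsection*{Running time}

Empty columns contribute nothing to any step, so only the nonempty columns with stamp at most $\gamma$ have to be found. If $\gamma>1/2$, we read the whole graph from the row arrays, draw the stamps and bucket sort them.

If $\gamma\le1/2$, we first compute the largest row degree $\Delta$. Since $Np\ge I\ge\log n$, we have $\E\Delta=O(Np)$. At each point of a Poisson process of rate $n\Delta$, choose a uniform row and a uniform position in $\{1,\dots,\Delta\}$. If that position holds a column $j$, accept $j$ with probability $1/\deg(j)$. Each nonempty column is then accepted at rate exactly $1$, independently of the others. If it is first accepted at time $t$, give it the stamp $1-e^{-t}$; repeats are detected by hashing. Running to time $-\log(1-\gamma)\le2\gamma$ lists the required columns in order. In both cases, finding and reading them takes expected time $O(n+\gamma nNp)$.

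In Step 2, we store $x$ as $\Pi x'$ and maintain the sum of the entries of $x'$. An update then costs $O(\deg(j))$. For Step 4, write
\[
L_i(y)=-p\sum_{j\in J_0}g_\tau(y\cdot a^j)+\sum_{j\in J_0:\,a^j_i=1}\big[(1-p)g_\tau(y\cdot a^j-y_i)+p\,g_\tau(y\cdot a^j)\big].
\]
The first sum is common to all rows, and the second has one term per edge. Step 3 is handled in the same way. The total expected time is $O(n+\gamma nNp)$, which is $O(T^*)$ by \eqref{eq:gamma}.

\section{Comparison with spectral approaches}\label{sec:spectral}

This section is motivation and is not used in the proofs. When $s$ is small, the information about $u$ lies in pairs of edges that share a column. Dividing the edges among $T$ graphs, as in \cite{FPV}, leaves a fraction of order $1/T^2$ of these pairs to each iteration. Dividing the columns leaves a fraction $1/T$. With $T\approx\log n$, this accounts for a factor $\sqrt{\log n}$ in the density.

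Spectral algorithms avoid the loss by reusing all the data, and pay for repeated passes. One pass is enough for the following reason. A random start must improve the ratio of $(u\cdot x)^2$ to $\|x\|^2$ by a factor $n$. While this ratio is small, each column in Step 2 improves it, in mean square, by a factor of about $\exp(p\lam^2\kappa)$ or more. So we need $Np\lam^2\kappa\ge(1+\Omega(1))\log n$. The last inequality of \eqref{eq:I} has leading constant $1$, so this follows from the condition for exact recovery.

\section{Analysis of the algorithm}\label{sec:analysis}

In this section constants may depend on $\alpha$, except in the expressions $O(\alpha)$ and $O(\sqrt\alpha)$. Put
\[
\bar\lam=\frac{\lam}{1-p(1-\lam^2)},\qquad \beta=\artanh\bar\lam,
\]
and let $S=u\cdot a$ for a generic column. Since $u$ is balanced, the probability of $a$ given $u$ and $v_*$ is $e^{\beta v_*S}$ times a function of $a$ alone. Hence $H=h_{\bar\lam}(S)$. (For $\lam=1$, take $h_1(k)$ to be the sign of $k$, with $h_1(0)=0$.) Also, $(v_*,S)$ and $(-v_*,-S)$ have the same law.

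For integers $k,k'$ and $0<\tau\le\tau'\le1$ we have
\begin{equation}\label{eq:h}
|h_\tau(k)-h_\tau(k')|\le\tau|k-k'|,\qquad \frac{\tau}{\tau'}|h_{\tau'}(k)|\le|h_\tau(k)|\le|h_{\tau'}(k)|.
\end{equation}
The first bound follows from the concavity of $\tanh$ on $[0,\infty)$. For the second, $h_\tau(k)/h_{\tau'}(k)$ is nondecreasing in $k\ge1$, because $t/\sinh t$ is decreasing.

\begin{lem}\label{lem:info}
We have $s/(1+s)\le\E H^2\le\kappa/(1-p)$. Consequently \eqref{eq:I} holds.
\end{lem}

\begin{proof}
We have $\E[SH]=\E[Sv_*]=\lam d$ and $\E S^2\le d+\lam^2d^2$. Cauchy--Schwarz gives the lower bound. By \eqref{eq:h}, $H^2\le\bar\lam SH$, so $\E H^2\le\min\{1,\bar\lam\lam d\}$. Finally, $t/2\le1-\sqrt{1-t}\le t$ on $[0,1]$.
\end{proof}

By \eqref{eq:gamma}, $\gamma N\to\infty$. So whp every $|J_k|$ is $1+o(1)$ times its mean.

\subsubsection*{Phase 1}

\begin{prop}\label{prop:oja}
After Step 2, whp $(u\cdot x)^2=(1-o(1))\,n\|x\|^2$.
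\end{prop}

\begin{proof}
We first study one step. For $x\perp\one$, put $U=u\cdot x/\sqrt n$ and $Y=\|x\|^2-U^2$. Write $a^j-p\one=\lam pv_ju+\xi$. The $\xi_i$ are independent and centered, with variances at most $p(1+\lam u_iv_j)$. Since $(a^j_i-p)^2=(1-2p)a^j_i+p^2$,
\[
\Pi\big(a^j(a^j)^T-(1-2p)\diag(a^j)\big)x=p^2(1-\lam^2)x+\lam^2p^2(u\cdot x)u+\Pi\Xi,
\]
where
\[
\Xi_i=\xi_i\sum_{k\ne i}\xi_kx_k+\lam pv_j\,u_i(\xi\cdot x)+\lam pv_j\,\xi_i(u\cdot x-2u_ix_i).
\]
The vector $\Xi$ has mean zero, and its quadratic and linear parts are uncorrelated. Let $\Xi^\perp$ be its projection orthogonal to $\one$ and $u$. This projection kills the middle term. Summing variances gives
\begin{align}
\E\|\Xi^\perp\|^2&\le np^2\Big(\sum_k(1+\lam u_kv_j)x_k^2+4sU^2+o(1)\|x\|^2\Big),\label{eq:perp}\\
\E(u\cdot\Xi)^2/n&\le8p^2(1+s)\|x\|^2.\label{eq:par}
\end{align}

Next we average out $v_j$ in \eqref{eq:perp}. Condition on the sorted values of the stamps, with the $|J_k|$ of typical size. The columns still arrive in uniformly random order, and there are $T\le(1-\alpha)N$ steps. The mean label of the columns yet to arrive is a martingale, with second moment at most $1/(\alpha N)$. By Doob's inequality, whp it never exceeds $N^{-1/4}$ in absolute value. If it does, set $\Xi=0$ from then on. This changes the process with probability $o(1)$. For the changed process, the sum in \eqref{eq:perp} may be replaced by $(1+o(1))\|x\|^2$ when we take expectations given the past.

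Divide step $t$ by the scalar $1+\theta_t\eta p^2(1-\lam^2)$, which does not affect the direction of $x$. The step becomes
\[
x\leftarrow x+\eta_t\big(\lam^2p^2(u\cdot x)u+\Pi\Xi\big),\qquad (1-o(1))\theta_t\eta\le\eta_t\le\theta_t\eta .
\]
Let $\rho_t=\eta_t\lam^2p^2n$. Since $\eta\le\min\{\lam^2,1/d\}$,
\[
\rho_t\le p,\qquad \eta_t^2np^2\le\theta_t\rho_t,\qquad \eta_t^2np^2s\le\theta_t\rho_t .
\]
By \eqref{eq:I}, \eqref{eq:tau} and \eqref{eq:gamma}, we have $\sum_t\rho_t=O(\log n)$ and
\begin{equation}\label{eq:rho}
\sum_{J_0}\rho_t\ge(1-O(\alpha))\gamma I\ge(1+\eps/2)\log n,\qquad \sum_{J_1}\rho_t=\Omega(\sqrt{\log n}).
\end{equation}

Put $P_t=\prod_{r\le t}(1+\rho_r)$. Then $U_t/P_t$ is a martingale. By \eqref{eq:perp} and \eqref{eq:par}, the quantities $m_t=\E U_t^2/P_t^2$ and $y_t=\E Y_t/P_t^2$ satisfy
\begin{align}
m_t&\le m_{t-1}+16\rho_t(m_{t-1}+y_{t-1})/n,\label{eq:m}\\
y_t&\le\big(1-(1-o(1))\rho_t\big)y_{t-1}+C\theta_t\rho_tm_{t-1}.\label{eq:y}
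\end{align}
Let $m^*=\max_tm_t$. Summing \eqref{eq:y} gives $\sum_t\rho_ty_{t-1}=O(y_0+m^*\log n)$. Summing \eqref{eq:m} then gives
\begin{equation}\label{eq:mstar}
m^*\le\big(1+O(\log n/n)\big)\big(m_0+O(y_0/n)\big).
\end{equation}

For the Gaussian start, $m_0=1$ and $y_0\le n$, so $m^*=O(1)$. By \eqref{eq:y} and \eqref{eq:rho}, $y_t=O(1)$ at the end of $J_0$, and then $y_T=O(1/\sqrt{\log n})$. Hence whp $Y_T\le P_T^2(\log n)^{-1/3}$.

Given the columns and their order, $U_T/P_T$ is a linear function of the starting vector. Let $K$ be its value at $u/\sqrt n$. For that start, $m_0=1$ and $y_0=0$. So $\E K=1$, and $\E K^2=1+o(1)$ by \eqref{eq:mstar}. Thus whp $K\ge1/2$. For the Gaussian start, $U_T/P_T$ is conditionally Gaussian with variance at least $K^2$. So whp $U_T^2\ge P_T^2(\log n)^{-1/6}$, and $Y_T=o(U_T^2)$.
\end{proof}

\subsubsection*{Phase 2}

The \emph{type} of a sign vector is the list of its numbers of $+1$ entries in the four classes $\{i\in R_k:u_i=\pm1\}$. There are at most $n^4$ types.

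\begin{prop}\label{prop:vote}
Whp $z$ differs from $u$ or from $-u$ in $o(n)$ coordinates. Given its type, the halves $R_1,R_2$, and the set $J_0$ with the contents of its columns, $z$ is uniform among the vectors of that type.
\end{prop}

\begin{proof}
Rescale $x$ to have norm $\sqrt n$. By Proposition \ref{prop:oja}, whp $u\cdot x^{(k)}=\pm(1+o(1))n/2$, with the same sign for $k=1,2$. The columns in $J_2$ and $J_3$ have not yet been used. Each term in the sum defining $z_i$ has mean $u_i\lam^2p^2(u\cdot x^{(k)})$ and second moment $O(pd(1+s))$. By Chebyshev's inequality, $z_i$ is wrong with probability
\[
O\Big(\frac{1+s}{\gamma N\lam^4pd}\Big)=O\Big(\frac1{\gamma Np\lam^2\kappa}\Big)=O\Big(\frac1{\log n}\Big).
\]
Markov's inequality gives the first claim.

For the second, condition on everything except the matrix entries in the blocks $R_2\times J_2$ and $R_1\times J_3$. All the weights $x^{(k)}\cdot a^j$ are then fixed. So the $z_i$ are independent, and identically distributed within each of the four classes.
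\end{proof}

\subsubsection*{Phase 3}

We will need the next two lemmas again in Section \ref{sec:lower}, so we state their hypotheses separately.
\begin{itemize}
\item $\lam/2\le\tau\le\bar\lam$, and $\tau$ is bounded away from $1$.
\item $J_0$ contains each column independently with probability $\gamma_0$, where $\gamma_0Np\lam^2\kappa=O(\log n)$.
\item $v$ is either balanced or a vector of independent uniform signs.
\end{itemize}
Fix a sequence $\zeta\to0$ with $\zeta\ge1/n$. Call $y\in\{0,\pm1\}^n$ \emph{close} if it sums to zero and differs from $u$ in at most $\zeta n$ coordinates. For a generic column put
\[
G=g_\tau(S),\qquad G_{i,y}=g_\tau\Big(\sum_{k\ne i}y_ka_k\Big).
\]
For a random variable $F$, write $\|F\|=(\E F^2)^{1/2}$.

\begin{lem}\label{lem:L2}
We have $\|G\|=O(\lam\sqrt\kappa)$. Uniformly over $i$ and close $y$, $\|G_{i,y}-G\|=o(\lam\sqrt\kappa)$.
\end{lem}

\begin{proof}
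The function $g_\tau$ is an $O(\lam)$-Lipschitz function of $h_\tau$. So the first claim follows from \eqref{eq:h} and Lemma \ref{lem:info}.

Let $S'=\sum_{k\ne i}y_ka_k$. Then $S-S'=c\cdot a$, where $c$ has at most $2\zeta n$ nonzero entries, $\|c\|_\infty\le2$ and $|\one\cdot c|\le1$. Hence $\E(S-S')^2=O(\zeta d+\zeta^2\lam^2d^2)$. By \eqref{eq:h},
\[
\|h_\tau(S)-h_\tau(S')\|^2=O(\zeta s+\zeta^2s^2).
\]
This is $O(\sqrt\zeta\,\kappa)$ if $s\le\zeta^{-1/2}$.

Suppose $s>\zeta^{-1/2}$. Both $v_*S$ and $v_*S'$ have conditional mean at least $\lam d/2$ and conditional variance at most $d$, given $v_*$. So both exceed $\lam d/4$, except with probability $O(1/s)$. When they do, $h_\tau(S)$ and $h_\tau(S')$ are within $2e^{-s/4}$ of $v_*$. The squared distance is therefore $O(1/s)=O(\sqrt\zeta\,\kappa)$.
\end{proof}

Let $F$ be a bounded function of the column that does not involve $a_i$. Then
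\begin{equation}\label{eq:one}
\E\big[e^{-u_i(a_i-p)F}\mid v_*,(a_k)_{k\ne i}\big]=1+p\,\psi(F)+O(p^2F^2),
\end{equation}
where
\[
\psi(F)=-\lam v_*F+(1+\lam u_iv_*)(e^{-u_iF}-1+u_iF).
\]
Put $\Psi(F)=\E\psi(F)$. Multiplying over the columns and using $1+t\le e^t$ gives
\begin{equation}\label{eq:mgf}
\log\E\exp\Big(-u_i\sum_{j\in J_0}(a^j_i-p)F(a^j)\Big)\le\gamma_0Np\big(\Psi(F)+O(p\|F\|^2)\big).
\end{equation}
The definition of $\Psi$ makes sense for all bounded functions of $a$, and $\E[v_*F]=\E[HF]$. So Cauchy--Schwarz and Lemma \ref{lem:info} give, for $F,F'$ bounded by a constant,
\begin{equation}\label{eq:lip}
|\Psi(F)-\Psi(F')|\le C\|F-F'\|\big(\lam\sqrt\kappa+\|F\|+\|F'\|\big).
\end{equation}
By the symmetry of $(v_*,S)$,
\begin{equation}\label{eq:Psi}
\Psi(tG)=\E[\cosh(tG)-1-\lam H\sinh(tG)].
\end{equation}

\begin{lem}\label{lem:stable}
Fix $r>0$. For large $n$, every $i$ and every close $y$,
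\[
\Pr\big[|L_i(y)-L_i(u)|>r\log n\big]\le n^{-10}.
\]
\end{lem}

\begin{proof}
Take $F=\pm(11/r)(G_{i,y}-G_{i,u})$. By Lemma \ref{lem:L2}, and \eqref{eq:lip} with $F'=0$, the right side of \eqref{eq:mgf} is $o(\log n)$. Markov's inequality bounds the probability by $2n^{-11+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first bound the margin. Let $b=\tanh G=\tau h_\tau(S)$. By \eqref{eq:tau} and \eqref{eq:h}, $b$ has the sign of $H$, and $(1-O(\alpha))\lam|H|\le|b|\le\lam|H|$. So \eqref{eq:Psi} gives
\[
\Psi(G)=\E\Big[\frac{1-\lam Hb}{\sqrt{1-b^2}}-1\Big]\le-\E\Big[\frac{b^2}{1+\sqrt{1-b^2}}\Big]\le-(1-O(\sqrt\alpha))\frac{I}{Np}.
\]
Apply \eqref{eq:mgf} with $F=G_{i,u}$ and $\gamma_0=(1-4\alpha)\gamma$. By Lemma \ref{lem:L2}, \eqref{eq:lip} and \eqref{eq:gamma}, we get $\E e^{-u_iL_i(u)}\le n^{-1-\eps/2}$ when $\alpha$ is small. By Markov's inequality and a union bound, whp
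\begin{equation}\label{eq:margin}
u_iL_i(u)>\tfrac\eps4\log n\quad\text{for all }i.
\end{equation}

By Proposition \ref{prop:vote}, we can choose $\zeta\to0$ so that whp $z$ differs from $\pm u$ in at most $\zeta n/3$ coordinates. If a sign vector $y$ is this near to $\pm u$, then $\pm\bar y$ is close. Call such a $y$ \emph{bad} if $|L_i(\pm\bar y)-L_i(u)|>\frac\eps4\log n$ for some $i$. Badness depends only on $J_0$ and its columns. By Lemma \ref{lem:stable}, each fixed $y$ is bad with probability at most $n^{-9}$. Condition on $R_1,R_2$. The uniformity in Proposition \ref{prop:vote} gives
\[
\Pr[z\text{ is bad}]\le\sum_{\text{types}}\E[\text{fraction of vectors of that type that are bad}]\le n^{-5}.
\]
If $z$ is not bad and \eqref{eq:margin} holds, then $\hat u=\pm u$, because $L_i$ is odd. The running time was bounded in Section \ref{sec:alg}.
\end{proof}

\subsubsection*{Unknown bias}

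If $\delta$ is not known, run the algorithm with $\tau=(1-\alpha)^k$ for $k=1,2,\dots$, using new random choices each time. After each run, form $\hat u^{(1)},\hat u^{(2)}$ from the output as in Step 3, and compute
\[
X=\frac4{\alpha\gamma Nd^2}\sum_{j\in J_4}(\hat u^{(1)}\cdot a^j)(\hat u^{(2)}\cdot a^j).
\]
Stop and return $\hat u$ if $X\ge(1+3\alpha)\tau^2$.

\begin{prop}\label{prop:adapt}
Suppose $I\ge(1+\eps)\log n$ and $\lam\ge e^{-n}$. Let $k^*$ be the first $k$ with $\tau\le(1-2\alpha)\lam$. Whp the procedure stops by run $k^*$ and returns $\pm u$. The first $k^*$ runs take expected time $O(T^*/\alpha)$.
\end{prop}

\begin{proof}
Given the stamps, the halves and $\hat u$, the terms of the sum are independent, with second moments $O(d^2(1+s)^2)$. Each has mean $\lam^2p^2(u\cdot\hat u^{(1)})(u\cdot\hat u^{(2)})\le\lam^2d^2/4$. If $\hat u=\pm u$, then whp this mean is $(1-o(1))\lam^2d^2/4$.

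Let $\kappa_\tau=\min\{1,\tau^2d\}$. For $k\le k^*$ we have $\tau\ge\lam/2$ and $\gamma Np\tau^2\kappa_\tau=\Omega(\log n)$. Apply Chebyshev's inequality to $|J_4|$ and to the sum. It shows that $X$ is within $\alpha\tau^2/2$ of $4/d^2$ times the above mean, except with probability
\[
O\Big(\frac1{\gamma N\kappa_\tau^2}\Big)=O\Big(\frac{p\tau^2+1/n}{\log n}\Big).
\]
These probabilities sum to $o(1)$, because $k^*=O(n)$. So whp no run with $\tau>(1-\alpha)\lam$ stops, and run $k^*$ stops if its output is correct. The $O(1)$ runs with $k\le k^*$ and $\tau\le(1-\alpha)\lam$ satisfy \eqref{eq:tau}, so whp they are all correct. Finally, a run costs $O(n\log n/(\tau^2\kappa_\tau))$, and these bounds grow geometrically with $k$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section constants may depend on $\lam_0$, so that $\beta=O(\lam)$. We write $g=g_{\bar\lam}$. It is enough to prove each claim along a subsequence of any given subsequence, so we may assume that $s$ converges in $[0,\infty]$.

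We will want the column labels to be independent. The following comparison is a two-component case of the results on permutation mixtures in \cite{HNW}.

\begin{lem}\label{lem:iid}
Let $P$ be the law of $u$ and the graph when $v$ is uniform and balanced, and $P'$ the law when $v$ has independent uniform entries. If $\varrho=\E H^2<1$, then $\chi^2(P\|P')\le\varrho^2/(1-\varrho^2)$.
\end{lem}

\begin{proof}
Let $H_j=h_{\bar\lam}(u\cdot a^j)$. The density $dP/dP'$ is the average of $\prod_j(1+v_jH_j)$ over balanced $v$. Under $P'$ the $H_j$ are independent, with mean zero and variance $\varrho$. The average of $v_1\cdots v_k$ is zero for odd $k$, and is $\pm\binom{N/2}{k/2}/\binom Nk$ for even $k$. Hence
\[
\chi^2(P\|P')=\sum_{k\ge2\text{ even}}\varrho^k\binom{N/2}{k/2}^2\Big/\binom Nk\le\sum_{k\ge2\text{ even}}\varrho^k.\qedhere
\]
\end{proof}

\subsection{Too few edges}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
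Suppose first that $s$ is bounded. Then $\E(\beta S)^2=O(1)$, so $\varrho$ is bounded away from $1$. By Lemma \ref{lem:iid} and Cauchy--Schwarz, we may take the labels $v_j$ independent. Extra columns can then only help. After adding columns and halving $\eps$, we may assume $I=(1-\eps+o(1))\log n$. Fix $u$. We use the notation of Phase 3 with $\tau=\bar\lam$ and $\gamma_0=1$.

Let $R$ consist of $\lceil n/\log n\rceil$ rows of each label, and let $y$ be $u$ with its entries in $R$ set to zero. Let $\mathcal F$ consist of $v$ and the rows outside $R$. The variables $X_i=u_iL_i(y)$, for $i\in R$, are independent given $\mathcal F$. Put $\Lambda_i(t)=\log\E[e^{-tX_i}\mid\mathcal F]$, which depends on $i$ only through $u_i$.

Fix $t\in[0,2]$. By \eqref{eq:one}, $\Lambda_i(t)$ is a sum of $N$ independent terms of size $O(p|G_{i,y}|)$, so its variance is $o(\log n)$. By Lemma \ref{lem:L2} and \eqref{eq:lip}, whp
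\[
\Lambda_i(t)=\Lambda(t)+o(\log n),\qquad\text{where }\Lambda(t)=Np\,\Psi(tG).
\]
Since $\tanh G=\bar\lam H$ and $\bar\lam/\lam\to1$, formula \eqref{eq:Psi} gives
\[
\Lambda(1)=-I+o(\log n),\qquad \Lambda'(1)=o(\log n),\qquad \Lambda''=\Theta(\log n)\text{ on }[0,2].
\]
Let $r>0$ be a small constant and $t=1+2r$. Tilt the conditional law of $X_i$ by $e^{-tX_i}$. The tilted mean of $-X_i$ is $\Lambda_i'(t)$. By convexity it lies between the difference quotients of $\Lambda_i$ on $[t-r,t]$ and on $[t,t+r]$. So whp it lies in $[2cr\log n,Cr\log n]$, with $c,C>0$ independent of $r$. The tilted variance is $O(p\sum_jG_{i,y}(a^j)^2)$, which whp is $o(\log^2n)$. Apply Chebyshev's inequality and undo the tilt. For small $r$, whp
\[
\Pr[X_i\le-cr\log n\mid\mathcal F]\ge\tfrac12\exp\big(\Lambda_i(t)-2tCr\log n\big)\ge n^{-1+\eps/2}.
\]
Hence whp there are $i,i'\in R$ with $u_i=1$, $u_{i'}=-1$ and $X_i+X_{i'}\le-2cr\log n$.

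Let $u'$ be $u$ with these two labels exchanged, and let $y'$ be $u$ with both set to zero. The likelihood of a balanced vector $u$ is proportional to $\prod_j\cosh(\beta u\cdot a^j)$, and $\cosh(\beta(k+1))/\cosh(\beta(k-1))=e^{2g(k)}$. So the log-likelihood ratio of $u$ to $u'$ is
\[
2\sum_j(a^j_i-a^j_{i'})\,g(y'\cdot a^j)=2\big(L_i(y')-L_{i'}(y')\big).
\]
By Lemma \ref{lem:stable} and a union bound over all $i,i'$, whp this is within $cr\log n$ of $2(X_i+X_{i'})$, and so is negative. Thus maximum likelihood fails whp, and no algorithm does better under the uniform prior.

If $s\to\infty$, reveal $v$. Then $\E H^2\to1$, so replacing $H$ by $v_*$ changes $I$ by a factor $1+o(1)$. We may again pass to independent labels with $\eps$ halved, since whp the enlarged sample contains $N/2$ columns of each label. Now repeat the argument with $G$ and every $G_{i,y}$ replaced by $\beta v_*$. The log-likelihood ratio is exactly $2(X_i+X_{i'})$, and Lemmas \ref{lem:L2} and \ref{lem:stable} are not needed.
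\end{proof}

\subsection{Too few queries}

We now prove part (ii). Consider an algorithm making at most $Q=o(T^*)$ queries, where without loss of generality $Q\ge n$. We may assume that it is deterministic. Since the arrays are in random order, we may also assume that it reads each array from left to right.

Put $M=Np$. By part (i) we may assume $I\ge\frac12\log n$. Then $\lam^2\kappa M\ge\frac13\log n$ and $T^*=O(nM)$. There are two cases.
\begin{enumerate}
\item[(A)] $s$ is bounded away from $0$, so $\kappa=\Theta(1)$.
\item[(B)] $s\to0$, so $\kappa=s$. By Lemmas \ref{lem:info} and \ref{lem:iid}, we may take the labels $v_j$ independent.
\end{enumerate}

\subsubsection*{From edges to signs}

Generate $u$ as follows. Group the rows into $n/2$ ordered pairs at random, and fix this grouping. Give the rows of pair $b$ the labels $w_b$ and $-w_b$, where $w$ is a uniform sign vector.

Call $(b,j)$ a \emph{link} if exactly one row of $b$ is joined to $j$. Its \emph{sign} $\sigma_{bj}$ is $1$ if this is the first row, and $-1$ otherwise. The \emph{skeleton} $\Gamma$ records:
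\begin{itemize}
\item the number of edges between each pair and each column;
\item a random order of the edges at each column;
\item a random order of the edges at each pair, its \emph{merged list}, which induces the arrays of its two rows.
\end{itemize}
It does not record the signs of links. The skeleton is independent of $(w,v)$, and each $(b,j)$ is a link independently with probability $2p(1-p(1-\lam^2))$. Given $(\Gamma,w,v)$, the signs are independent, with means $\bar\lam w_bv_j$.

Let $M_b$ and $D_j$ be the numbers of links at $b$ and at $j$, and let $Z_b=\sum_j\sigma_{bj}$. For a large constant $C_0$, whp
\begin{equation}\label{eq:good}
M_b\le C_0M\quad\text{and}\quad|Z_b|\le C_0\lam M_b\qquad\text{for all }b.
\end{equation}
The first bound is Chernoff's. The second is trivial if $C_0\lam\ge1$. Otherwise $M\ge\frac13C_0^2\log n$, so whp all $M_b\ge M$, and it follows from Hoeffding's inequality and $\lam^2M\ge\frac13\log n$.

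We answer the queries with a simulator that knows $\Gamma$ and all the $Z_b$, and that \emph{opens} a link to learn its sign. Degree queries need no openings. A pair query, or a query to a column array, needs at most one. For a query to a row array, the simulator advances along the merged list, opening the links it passes, until the requested entry is determined. We call all of these \emph{single} openings.

The simulator \emph{retires} a pair as soon as either of the following holds:
\begin{itemize}
\item one of the two signs occurs fewer than $M/4$ times among its unopened links;
\item its opened signs have a sum of absolute value greater than $\lam M$.
\end{itemize}
It then opens all remaining links of the pair at once. Both conditions can be checked from $M_b$, $Z_b$ and the opened signs.

Fix $Q'$ with $Q\ll Q'\ll T^*$. The simulator \emph{aborts} at the start if \eqref{eq:good} fails. It also aborts before any step that would bring the number of opened links above $Q'$.

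The next lemma controls the effect of knowing the $Z_b$.

\begin{lem}\label{lem:odds}
Take independent signs with log-odds $\ell_k$, where $\max_k|\ell_k|=O(1)$. Condition on there being exactly $m_+\ge1$ plus signs and $m_-\ge1$ minus signs. The log-odds of sign $j$ become $\log(m_+/m_-)+\ell_j-\bar\ell$, where
\[
|\bar\ell|\le\max_k|\ell_k|\qquad\text{and}\qquad\bar\ell^{\,2}=O\Big(\frac1{m_-}\sum_k\ell_k^2\Big).
\]
\end{lem}

\begin{proof}
Let $e_m$ be the $m$th elementary symmetric polynomial in $(e^{\ell_k})_{k\ne j}$. The conditional odds are $e^{\ell_j}e_{m_+-1}/e_{m_+}$. Summing over sets $B$ that avoid $j$,
\[
m_+e_{m_+}=\sum_{|B|=m_+-1}\ \prod_{k\in B}e^{\ell_k}\sum_{k\notin B\cup\{j\}}e^{\ell_k}.
\]
Each inner sum has $m_-$ terms. So $m_+e_{m_+}=m_-e^{\bar\ell}e_{m_+-1}$, where $e^{\bar\ell}$ is a convex combination of averages of $e^{\ell_k}$ over sets of size $m_-$. Both bounds follow, the second by Cauchy--Schwarz.
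\end{proof}

By the \emph{past} we mean $\Gamma,w,v$, the $Z_b$ and the signs opened so far. Given the past, different pairs are independent. Up to and including the moment when a pair is retired, its unopened signs have average $O(\lam)$. This follows from \eqref{eq:good}, the retirement rule and $\lam M\ge1$. Lemma \ref{lem:odds}, with $|\ell_k|=2\beta$, now gives two facts.
\begin{enumerate}
\item[(F1)] Given the past, every unopened sign has mean $O(\lam)$.
\item[(F2)] Given the past, a singly opened sign takes each value with probability $\Omega(1)$.
\end{enumerate}

\begin{lem}\label{lem:sim}
The expected number of retired pairs is $o(n)$, and whp the simulator does not abort.
\end{lem}

\begin{proof}
Let $t_b$ be the number of single openings in pair $b$. By (F2), each query causes $O(1)$ of them in expectation, so $\sum_b\E t_b=O(Q)$.

Except with probability $e^{-\Omega(M)}$, pair $b$ starts with at least $M/2$ links of each sign. By (F1), the sum of its singly opened signs is $O(\lam t_b)$ plus a martingale with second moment at most $\E t_b$. So, apart from that exception, retirement requires either $t_b=\Omega(M)$ or a martingale value of at least $\lam M/2$ in absolute value. Its probability is at most
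\[
e^{-\Omega(M)}+O\Big(\frac{\E t_b}M+\frac{\E t_b}{\lam^2M^2}\Big)=e^{-\Omega(M)}+O\Big(\frac{\E t_b}M\Big).
\]
The expected number of retired pairs is thus $ne^{-\Omega(M)}+O(Q/M)=o(n)$. Each retirement opens at most $C_0M$ links. So the expected number of openings requested is $O(Q)=o(Q')$.
\end{proof}

\subsubsection*{The information in the opened links}

Let $\mathcal S_b$ consist of $\Gamma$, the signs of all pairs other than $b$, and, in case (A), also $v$. Given $w$ and $\mathcal S_b$, the signs of pair $b$ are independent. Their log-odds are
\[
\ell_{bj}=2\beta w_bv_j\ \text{ in case (A)},\qquad \ell_{bj}=2w_b\,g(S_{bj})\ \text{ in case (B)},
\]
where $S_{bj}=\sum_{b'\ne b}w_{b'}\sigma_{b'j}$ is a sum over the other links of column $j$. A typical link has $\E\ell_{bj}^2=O(\lam^2\kappa)$. We show that an adaptive choice of links gains only a constant factor.

\begin{lem}\label{lem:select}
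$\E\sum_{(b,j)\text{ opened}}\ell_{bj}^2=O(\lam^2\kappa Q')$.
\end{lem}

\begin{proof}
Case (A) is immediate. In case (B), \eqref{eq:h} gives $|\ell_{bj}|=O(\lam^2|S_{bj}|)$. So it suffices to show that $\E\sum_{\text{opened}}S_{bj}^2=O(dQ')$.

Let $q_j$ be the total number of links opened in column $j$. Let $W_j$ be the running sum of $w_b\sigma_{bj}$ over its opened links. Just before $(b,j)$ is opened, (F1) and the independence of the pairs give
\[
\E[S_{bj}^2\mid\text{past}]\le2W_j^2+C(D_j-1)(1+\lam^2D_j).
\]
Also by (F1), $W_j$ is a martingale plus a drift of size $O(\lam q_j)$. By Doob's inequality,
\[
\E[\max W_j^2\mid\Gamma]\le C\,\E[q_j+\lam^2q_j^2\mid\Gamma]\le C(1+\lam^2D_j)\,\E[q_j\mid\Gamma].
\]
We have $W_j=0$ at the first opening, and there are at most $D_j-1$ later ones. Therefore
\begin{equation}\label{eq:sel}
\E\sum_{\text{opened}}S_{bj}^2\le C\,\E\sum_jq_j(D_j-1)(1+\lam^2D_j).
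\end{equation}

Let $C_1$ be a large constant. Columns with $D_j\le C_1d$ contribute $O(dQ')$ to \eqref{eq:sel}. Any other column contributes at most
\[
f(D_j),\qquad\text{where } f(D)=2D^2(D-1)\,\one\{D>C_1d\}.
\]
The function $f$ is nondecreasing. Moreover $\E f(1+B)=O(d)$ for $B\sim\mathrm{Bin}(n/2,4C_0p)$. For $d\le1$ this holds because the first three moments of $B$ are $O(d)$. For $d>1$ it follows from the binomial tail bound.

Call a column \emph{touched} once it has appeared in a query or an answer, or has had a link opened. At most $2Q'$ columns are touched. It remains to show that
\[
\E\sum_{j\text{ touched}}f(D_j)=O(dQ').
\]
The sum over all columns has mean $O(dN)$, which settles the case $Q'>N/16$. Since $\Gamma$ is independent of $v$, this also disposes of the event that some label has fewer than $3N/8$ columns, which has probability $e^{-\Omega(N)}$. So we may assume that each label always has at least $N/4$ untouched columns.

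Now expose the graph gradually. Begin with $w$, $v$, the row degrees, and all $M_b$ and $Z_b$. Expose the entire array of a column when it is first touched; at a retirement, do this one column at a time. Expose entries of merged lists as they are passed, withholding the names of untouched columns. Given what has been exposed, the pairs are independent. For each pair, the untouched columns with a given label are exchangeable.

A newly touched column is determined by what has been exposed and by the edges of at most one pair. Every other pair $b$ has a link to it with conditional probability at most $M_b/(N/4)\le4C_0p$, independently. So its number of links is stochastically dominated by $1+B$. Summing over at most $2Q'$ first touches completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
The \emph{record} of pair $b$ consists of $\mathcal S_b$, $Z_b$ and the sequence of singly opened signs of $b$. It determines the simulation until $b$ is retired. In particular, it determines the output if $b$ is never retired and there is no abort.

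Let $w^b$ be $w$ with entry $b$ negated. The law of $\mathcal S_b$ is the same under $w$ and $w^b$, and the log-odds $\ell_{bj}$ change sign. So the log-likelihood ratio of the record, for $w$ against $w^b$, is $K_b+K_b'$, where $K_b$ comes from $Z_b$ and $K_b'$ from the opened signs. Let $b$ be uniformly random, and let $\omega\to\infty$ slowly enough that $\omega Q'=o(T^*)$. We claim that under $w$, whp each of the two terms is at most $\frac14\log n$.

For $K_b$ we use the local limit theorem for a sum $X$ of independent Bernoulli variables \cite{Pitman}. If $X$ has mean $\mu$ and variance $V$, and $\phi$ is the standard normal density, then
\[
\sup_k\Big|\sqrt V\,\Pr[X=k]-\phi\Big(\frac{k-\mu}{\sqrt V}\Big)\Big|=O(V^{-1/2}).
\]
Given $\mathcal S_b$, the variance of $Z_b$ is $\Theta(M_b)$, which whp is $\Theta(M)$. Its conditional mean $\sum_j\tanh(\ell_{bj}/2)$ has second moment $O(M)$. In case (A) this holds because $v$ is balanced, and in case (B) because the terms are independent and symmetric. So both $Z_b$ and its conditional mean are $O(\sqrt M)$ in probability. The conditional law of $Z_b$ under $w^b$ is the reflection of its law under $w$. Hence $K_b$ is bounded in probability.

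For $K_b'$, let $\mathcal H_b$ be the event that $\sum_j\ell_{bj}^2\le\omega\lam^2\kappa M$, where the sum is over all links of $b$. This event is determined by $w$ and $\mathcal S_b$, and it holds whp by Markov's inequality. At a single opening, each sign occurs at least $M/4$ times among the unopened links. So on $\mathcal H_b$, Lemma \ref{lem:odds} shows that the conditional log-odds of $\sigma_{bj}$ under $w$ and $w^b$ have squared difference $O(\ell_{bj}^2+\omega\lam^2\kappa)$. The relative entropy between the laws of two signs is at most one eighth of this squared difference. By the chain rule and Lemma \ref{lem:select},
\[
\sum_b\E[K_b'\one_{\mathcal H_b}]=O(\omega\lam^2\kappa Q')=o(n\log n).
\]
The negative part of $K_b'$ has mean at most $\E e^{-K_b'}\le1$. Markov's inequality now proves the claim.

Let $\mathcal E_{w,b}$ be the set of records in which there is no abort, $b$ is not retired, the output is the partition defined by $w$, and $K_b+K_b'\le\frac12\log n$. By the claim and Lemma \ref{lem:sim}, the probability of recovery is at most
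\[
\E_{w,b}\Pr\nolimits_w[\mathcal E_{w,b}]+o(1)\le\sqrt n\;\E_{w,b}\Pr\nolimits_{w^b}[\text{the output is the partition defined by }w]+o(1).
\]
Substitute $w'=w^b$. For fixed $w'$, the $n/2$ vectors $(w')^b$ define distinct partitions. So the last expectation is at most $2/n$, and the probability of recovery is $o(1)$.
\end{proof}

\end{document}
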